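\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{convention}{Convention}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bS}{\overline{\Sigma}}
\numberwithin{equation}{section}

\begin{document}

\title{Morse relations for the fractional Nirenberg problem\\ on the unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, without any flow, of Morse relations for the fractional Nirenberg problem under the simple bubble condition. They yield the existence theorem of Chen--Ho for $n=2$, for $n=3$ with the help of a result of Jin--Li--Xiong, and for $n\ge4$ unless the prescribed function has a certain pair of critical points. \emph{We do not prove the theorem in full in the remaining case.} There the original proof relies on a continuity claim that we cannot verify, and whose analogue for scalar curvature was questioned by Malchiodi--Mayer.

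\medskip
\noindent{\bf 2020 MSC:} 35R11, 58E05 (53C21, 35B44)
\end{abstract}

\section{Introduction}

Fix $n\ge2$ and $\sigma\in(0,1)$. Let $P_\sigma$ be the operator on the round sphere $\Sn$ which multiplies spherical harmonics of degree $k$ by $\Gamma(k+\frac n2+\sigma)/\Gamma(k+\frac n2-\sigma)$. The fractional Nirenberg problem asks for a smooth solution of
\begin{equation}\label{eq}
P_\sigma v=fv^{p-1},\quad v>0\quad\text{on }\Sn,\qquad p=\frac{2n}{n-2\sigma}.
\end{equation}
Throughout, $f$ is a smooth positive Morse function, and
\[
M=\max f,\qquad m=\min f,\qquad \Lambda=2^{\frac p2-1}=2^{\frac{2\sigma}{n-2\sigma}}.
\]
Let $\K_j^\pm$ be the set of critical points of $f$ of Morse index $n-j$ at which $\pm\Delta f>0$, and let $\gamma_j=\#\K_j^-$. Consider the conditions:
\begin{itemize}
\item[(i)] $M/m<\Lambda$;
\item[(ii)] $\Delta f\ne0$ at every critical point of $f$;
\item[(iii)] the system $\gamma_0=1+k_0$, $\gamma_j=k_{j-1}+k_j$ $(1\le j\le n)$, $k_n=0$ has no nonnegative solution.
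\end{itemize}

The main theorem of Chen--Ho \cite[Theorem 1.2]{CH} states that (i)--(iii) imply the solvability of \eqref{eq} for $\sigma\in(1/2,1)$. Their proof uses a curvature flow and follows the work of Chen--Xu \cite{CX} on $\sigma=1$. With the stronger pinching $M/m<\Lambda^{1/2}$, and the index count $\sum(-1)^j\gamma_j\neq1$ in place of (iii), existence was proved by Malchiodi--Mayer \cite{MM} for $\sigma=1$, $n\ge5$, and by Tang--Zhou \cite{TZ} for $n>2+2\sigma$. When $n-2\sigma<2<n$, Jin--Li--Xiong \cite{JLX1,JLX2} proved that (ii) and the index count suffice.

Put $c_*=M^2/(\Lambda m)$. We call an integer $j$ \emph{exceptional} if
\begin{equation}\label{exc}
f(q)<f(q')\le c_*\quad\text{for some } q\in\K_j^-,\ q'\in\K_{j-1}^+ .
\end{equation}
Since $\K_0^+=\K_n^-=\emptyset$, an exceptional integer satisfies $2\le j\le n-1$.

\begin{theorem}\label{main}
Let $\sigma\in(0,1)$ and assume (i) and (ii). If \eqref{eq} has no solution, then there are nonnegative integers $e_j,k_j$ such that
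\begin{equation}\label{morse}
\sum_{j=0}^n\gamma_js^j=1+\sum_{j\ \mathrm{exceptional}}e_js^j+(1+s)\sum_{j=0}^{n-1}k_js^j .
\end{equation}
\end{theorem}

\begin{cor}\label{cor}
Assume (i)--(iii). Then \eqref{eq} has a solution in each of the following cases.
\begin{itemize}
\item[(a)] No integer is exceptional. This holds if $n=2$, or if $M/m\le\Lambda^{1/2}$, or if $f(q')\le f(q)$ for all $j$ and all $q\in\K_j^-$, $q'\in\K_{j-1}^+$.
\item[(b)] One of the numbers $\gamma_1-\gamma_0+1$ and $\gamma_2-\gamma_1+\gamma_0-1$ is negative.
\item[(c)] $n=3$ and $\sigma\in(1/2,1)$.
\end{itemize}
\end{cor}

Theorem \ref{main} and cases (a), (b) use only the classical facts listed in Section \ref{S2}. Case (c) also uses the existence theorem of Jin--Li--Xiong.

\emph{Corollary \ref{cor} falls short of the full statement of \cite{CH}.} It leaves out the case in which $n\ge4$, some integer is exceptional, and (b) fails. What is missing is the contractibility of a sub-level set of the energy, asserted in \cite[Proposition 7.1(i)]{CH}. In Step 2 of that proof, a time $T_4$ is chosen for each initial datum, after which the normalized flow stays near $1$. The proof that the stopping time $T_1$ is continuous then uses the same $T_4$ for all nearby data. We cannot justify this, because concentration decreases near a critical point with $\Delta f>0$, and nearby trajectories may reach such a point arbitrarily late. Malchiodi--Mayer \cite[footnote to Theorem 1]{MM} report that they could not verify the continuity of $T_1$ in \cite{CX}. We show in Section \ref{S7} that (i) and (ii) alone do not imply contractibility. We do not claim that the theorem of \cite{CH} is false.

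Our method is to attach $\Sn$ to the unit sphere of $H^\sigma$, so that a concentrating sequence converges to its point of concentration. This gives a concrete form to the critical points at infinity of Bahri--Coron \cite{BC}. The flow is replaced by one explicit map: a step of the power method for convex functions (see \cite{JNRS}), followed by a rotation. No parabolic theory, curvature estimates, shadow flow or Lyapunov--Schmidt reduction is needed. Several ingredients are borrowed. The compactness argument is that of Lions \cite{Lions}. The coordinates near a bubble, and the idea of deforming in them, appear in \cite{BC,MS,CX,CH}. The comparison with the functional for $f\equiv1$ comes from \cite{MM}; see also \cite{TZ}.

Section \ref{S2} sets up the space and Section \ref{S3} defines the deformation. Compactness is proved in Section \ref{S4}. Section \ref{S5} describes the functional near a critical point of $f$, and Section \ref{S6} proves Theorem \ref{main} and Corollary \ref{cor}. The example in Section \ref{S7} is not used in these proofs.

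\section{Preliminaries}\label{S2}

\begin{convention}
Integrals over $\Sn$ are taken with respect to the uniform probability measure. Homology is singular homology with rational coefficients. The letters $C,\kappa$ denote positive constants, and $p'=p/(p-1)$.
\end{convention}

Give $H=H^\sigma(\Sn)$ the inner product $\langle u,v\rangle=P_\sigma(1)^{-1}\int uP_\sigma v$. Its eigenvalues relative to $L^2$ are $\lambda_0=1<\lambda_1=p-1<\lambda_2<\cdots$, and $H\subset L^2$ is compact. Let $\Sigma$ be the unit sphere of $H$. Write
\[
[v]=v/\|v\|,\qquad \Phi_g(u)=\int g\,u_+^p .
\]
We use the following facts.

\begin{itemize}
\item[(F1)] \cite{Be} The Sobolev inequality $\int|u|^p\le\|u\|^p$ holds. A conformal map $\phi$ of $\Sn$ acts unitarily on $H$ by $T_\phi u=|\det\ud\phi^{-1}|^{1/p}\,u\circ\phi^{-1}$, and $\Phi_g(T_\phi u)=\Phi_{g\circ\phi}(u)$. The orbit $\B$ of the function $1$ consists of the \emph{bubbles}
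\[
U_a(x)=\Big(\frac{1-|a|^2}{|x-a|^2}\Big)^{\frac{n-2\sigma}2},\qquad a\in\R^{n+1},\ |a|<1 .
\]
They satisfy $\langle U_a,\psi\rangle=\int U_a^{p-1}\psi$, and $U_a^p\rightharpoonup\delta_y$ as $a\to y\in\Sn$.

\item[(F2)] \cite{CLO,Li,JLX1} Let $g>0$ be smooth and let $0\neq v\in H$ satisfy $\langle v,\psi\rangle=\int gv_+^{p-1}\psi$ for all $\psi\in H$. Then $v$ is positive and smooth. If $g$ is constant, then $v$ is a multiple of a bubble.

\item[(F3)] \cite{He} If $u_+\neq0$, then $\int x\,(T_\phi u)_+^p=0$ for some conformal map $\phi$.

\item[(F4)] \cite{PS} For a constant $\kappa=\kappa(n,\sigma)$,
\[
\|u\|^2=\int u^2+\kappa\iint\frac{(u(x)-u(y))^2}{|x-y|^{n+2\sigma}}.
\]
\end{itemize}
Since $\sigma<1$, (F4) gives, for smooth $\varphi$,
\begin{equation}\label{loc}
\big|\|\varphi u\|^2-\langle u,\varphi^2u\rangle\big|
=\kappa\Big|\iint\frac{u(x)u(y)(\varphi(x)-\varphi(y))^2}{|x-y|^{n+2\sigma}}\Big|\le C_\varphi\int u^2 .
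\end{equation}

Let $\bS=\Sigma\sqcup\Sn$. We keep $\Sigma$ as an open subset with its own topology, and take as basic neighborhoods of $y\in\Sn$ the sets
\[
\{u\in\Sigma;\ \|u-U_a\|<r\text{ for some }a\text{ with }|a-y|<r\}\cup\{y'\in\Sn;\ |y'-y|<r\}.
\]
Thus $u_k\to y$ means that $\|u_k-U_{a_k}\|\to0$ for some $a_k\to y$. For continuous $g$, the formula $\Phi_g(y)=g(y)$ extends $\Phi_g$ continuously to $\bS$. Rotations act continuously on $\bS$, and $\overline\B=\B\cup\Sn$ is a closed ball.

Let $N$ be the orthogonal complement of $1,x_1,\dots,x_{n+1}$ in $H$. It is the normal space of $\B$ in $\Sigma$ at $1$. The normal space at $U_a=T_\phi1$ is $N_a=T_\phi N$.

\begin{lemma}\label{tube}
Every $u\in\Sigma$ close enough to $\B$ has a unique nearest bubble $U_a$, and $u=[U_a+w]$ with $w\in N_a$. For small $r$, the pairs $(a,w)$ with $\|w\|<r$ are continuous coordinates on a uniform neighborhood of $\B$. Moreover, $u_k\to y\in\Sn$ if and only if $a_k\to y$ and $w_k\to0$.
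\end{lemma}

\begin{proof}
By (F1) it suffices to work near $1$. We have $\langle U_a,1\rangle<1$ for $a\ne0$, and $\langle U_a,1\rangle\to0$ as $|a|\to1$. So only bubbles with small $a$ are near $1$, and the tubular neighborhood theorem applies to the smooth immersion $a\mapsto U_a$. The last assertion holds because $\|U_{a_k}-U_{a_k'}\|\to0$ and $U_{a_k'}^p\rightharpoonup\delta_y$ force $a_k\to y$.
\end{proof}

In particular, $\mathcal N_r=\{\|w\|<r\}\cup\Sn$ is open in $\bS$. It retracts onto $\overline\B$ by $w\mapsto tw$, so it is contractible.

\section{Basic properties of the deformation}\label{S3}

Let $g>0$ be smooth. We define two homotopies of $\{\Phi_g>0\}\subset\bS$, for $t\in[0,1]$.

For $u\in\Sigma$, define $G(u)\in H$ by $\langle G(u),\psi\rangle=\int gu_+^{p-1}\psi$. Set
\[
\mathcal P_tu=\big[(1-t)u+t[G(u)]\big],\qquad \mathcal P_ty=y\quad\text{for }y\in\Sn .
\]
This is well defined because $\langle G(u),u\rangle=\Phi_g(u)>0$. It is continuous at $y\in\Sn$, because $G$ is uniformly continuous on $\Sigma$ and
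\[
\|G(U_a)-g(y)U_a\|^{p'}\le\int|g-g(y)|^{p'}U_a^p\to0\quad\text{as }a\to y.
\]

For $u\in\bS$, let $A(u)$ be the gradient at $0$ of the function $\xi\mapsto\Phi_{g\circ\exp\xi}(u)$ on $\mathfrak{so}(n+1)$. It is bounded and continuous in $u$, and the second derivatives of this function are bounded independently of $u$. Let $\mathcal R_tu$ be the image of $u$ under the rotation $\exp(t\tau A(u))$. For a small fixed $\tau>0$, Taylor's formula gives
\begin{equation}\label{rot}
\Phi_g(\mathcal R_tu)\ge\Phi_g(u)+\tfrac12t\tau|A(u)|^2 .
\end{equation}

Put $\Theta_t=\mathcal R_t\circ\mathcal P_t$. Then $\Theta_0$ is the identity, and $\Theta_t$ preserves $\Sn$.

\begin{lemma}\label{mono}
(a) $\Phi_g(\Theta_tu)\ge\Phi_g(u)$.

(b) If $u_k\in\Sigma$ and both $\Phi_g(u_k)$ and $\Phi_g(\Theta_1u_k)$ tend to $c>0$, then $\|G(u_k)-cu_k\|\to0$.

(c) If $y\in\Sn$ and $\Phi_g(\Theta_1y)=\Phi_g(y)$, then $\nabla g(y)=0$ and $\Theta_1y=y$.
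\end{lemma}

\begin{proof}
The functional $\Phi_g$ is convex on $H$, with gradient $pG$. The point $\mathcal P_tu$ lies on the shorter great circle arc from $u$ to $[G(u)]$. Hence
\[
\Phi_g(\mathcal P_tu)-\Phi_g(u)\ge p\langle G(u),\mathcal P_tu-u\rangle\ge0 .
\]
Together with \eqref{rot}, this proves (a). For $t=1$ the middle term equals $\frac p2\|G(u)\|\,\|[G(u)]-u\|^2$, and $\|G(u)\|\ge\Phi_g(u)$. So in (b) we have $[G(u_k)]-u_k\to0$. Then $\langle G(u_k),u_k\rangle\to c$ gives $\|G(u_k)\|\to c$, which proves (b). Finally, (c) follows from \eqref{rot}, since $A(y)=0$ exactly when $\nabla g(y)=0$.
\end{proof}

\section{Blow-up analysis}\label{S4}

\begin{lemma}\label{compact}
Let $u_k\in\Sigma$ satisfy $\Phi_g(u_k)\to c>\max g/\Lambda$ and $\|G(u_k)-cu_k\|\to0$. Then a subsequence converges in $\bS$, either to a point of $\Sn$ or to some $u\in\Sigma$ with $G(u)=cu$.
\end{lemma}

\begin{proof}
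Put $L=\max g/c$. Since $L<\Lambda$,
\begin{equation}\label{half}
0<s\le Ls^{p/2}\quad\Longrightarrow\quad s>\tfrac12 .
\end{equation}
By (F3), write $u_k=T_{\phi_k}v_k$ with $\int x(v_k)_+^p=0$. Set $g_k=c^{-1}g\circ\phi_k\le L$. Then
\begin{equation}\label{PS}
\langle v_k,\psi\rangle=\int g_k(v_k)_+^{p-1}\psi+o(1)\|\psi\| .
\end{equation}
Passing to a subsequence, we may assume that $v_k\to v$ weakly in $H$, strongly in $L^2$ and a.e., and that the measures $\nu_k=g_k(v_k)_+^p$ converge to a probability measure $\nu$. We may also assume that $\phi_k$ converges either to a conformal map or, off one point, to a constant $y$. In both cases $g_k\to g_\infty$ a.e., with $g_\infty$ smooth and positive.

Suppose that $v=0$. For smooth $\varphi\ge0$, \eqref{loc} and \eqref{PS} give $\|\varphi v_k\|^2\to\int\varphi^2\ud\nu$. By the Sobolev inequality,
\[
\int\varphi^p\ud\nu\le L\Big(\int\varphi^2\ud\nu\Big)^{p/2}.
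\]
Hence $\nu(F)\le L\nu(F)^{p/2}$ for closed sets $F$. By \eqref{half}, $\nu$ cannot charge two disjoint closed sets, so it is a Dirac mass. Since $g_k$ is bounded above and below, this contradicts $\int x(v_k)_+^p=0$.

Thus $s=\|v\|^2>0$, and $\langle v,\psi\rangle=\int g_\infty v_+^{p-1}\psi$ for all $\psi$. Taking $\psi=v$ gives $s\le Ls^{p/2}$, so $s>1/2$. Next, $\|v_k-v\|^2\to1-s$. The Brezis--Lieb lemma \cite{BL} says that $(v_k)_+^p-v_+^p-|(v_k)_+-v_+|^p\to0$ in $L^1$. Therefore
\[
1-s=\lim\int g_k|(v_k)_+-v_+|^p\le L(1-s)^{p/2}.
\]
By \eqref{half}, $s=1$, so $v_k\to v$ strongly.

If $\phi_k$ converges to a conformal map, then $u_k$ converges in $\Sigma$. Otherwise $g_\infty$ is constant and $v$ is a bubble by (F2). Then $\|u_k-T_{\phi_k}v\|\to0$ and the bubbles $T_{\phi_k}v$ concentrate at $y$, so $u_k\to y$.
\end{proof}

From now until the end of Section \ref{S6}, we assume that (i) and (ii) hold and that \eqref{eq} has no solution. We use $g=f$ and $g\equiv1$. For $g=f$, let $K_c$ be the set of critical points of $f$ with value $c$. For $g\equiv1$, let $K_1=\overline\B$, and $K_c=\emptyset$ for $c\ne1$.

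\begin{lemma}\label{deform}
Let $g=f$ or $g\equiv1$.

(a) Let $c>\max g/\Lambda$ and let $V\supset K_c$ be open. For all $b<c$ close enough to $c$, the map $\Theta_1$ sends $\{\Phi_g>b\}$ into $\{\Phi_g>c\}\cup V$.

(b) Let $\max g/\Lambda\le b<b'$, and suppose that $K_c=\emptyset$ for all $c\in(b,b']$. Then every compact subset of $\{\Phi_g>b\}$ is sent into $\{\Phi_g>b'\}$ by an iterate of $\Theta_1$.
\end{lemma}

\begin{proof}
(a) Otherwise there are $u_k$ with $c-\frac1k<\Phi_g(u_k)\le\Phi_g(\Theta_1u_k)\le c$ and $\Theta_1u_k\notin V$. By Lemmas \ref{mono}(b) and \ref{compact}, or by the compactness of $\Sn$, a subsequence converges to some $u$. By continuity, $\Phi_g(\Theta_1u)=\Phi_g(u)=c$.

If $g=f$, then $u\in\Sn$, since otherwise a multiple of $u$ would solve \eqref{eq} by (F2). If $g\equiv1$, then $u\in\overline\B$ by (F2). In both cases $u\in K_c$ and $\Theta_1u=u$; for $g=f$ this is Lemma \ref{mono}(c). Hence $\Theta_1u_k\in V$ for large $k$, a contradiction.

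(b) The minima of $\Phi_g$ on the successive images of the compact set are nondecreasing. If they never exceed $b'$, they converge to some $c\in(b,b']$. This contradicts (a) with $V=\emptyset$.
\end{proof}

Write
\[
X_b=\{u\in\bS;\ \Phi_f(u)>b\},\qquad S_b=X_b\cap\Sn,\qquad X=X_{M/\Lambda}.
\]

\begin{lemma}\label{Y}
There is an acyclic set $Y$ with $X_{c_*}\cup\Sn\subset Y\subset X$.
\end{lemma}

\begin{proof}
Take $Y=\{\Phi_1>M/(\Lambda m)\}$. By (i), this level lies in $[1/\Lambda,1)$. The inclusions follow from $m\Phi_1\le\Phi_f\le M\Phi_1$. For small $r$, the contractible set $\mathcal N_r$ lies in $Y$. Apply Lemma \ref{deform} with $g\equiv1$: first (b) with $b'$ close to $1$, then (a) with $c=1$ and $V=\mathcal N_r$. Since $\Phi_1\le1$, every compact subset of $Y$ is deformed within $Y$ into $\mathcal N_r$.
\end{proof}

\section{Local analysis at infinity}\label{S5}

Let $q$ be a critical point of $f$ and $c=f(q)$. Use stereographic coordinates $z\in\R^n$ with $q=0$, in which the measure on $\Sn$ is $\ud\mu=\kappa(1+|z|^2)^{-n}\ud z$. The index of $q$ and the sign of $\Delta f(q)$ are unchanged. In these coordinates $f$ has bounded derivatives, and $|z||\nabla f(z)|\le C$.

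The maps $\phi_{y,\va}(z)=y+\va z$, with $\va>0$, act simply transitively on $\B$. By Lemma \ref{tube}, a neighborhood of $q$ in $\bS$ has coordinates $\zeta=(y,\va,w)$ with $w\in N$. Here $\zeta$ stands for $T_{\phi_{y,\va}}[1+w]$ when $\va>0$, and $(y,0,0)$ stands for $y\in\Sn$. We have
\begin{equation}\label{formula}
\Phi_f(\zeta)=\int f(y+\va z)\,\rho_w\,\ud\mu,\qquad \rho_w=\frac{(1+w)_+^p}{(1+\|w\|^2)^{p/2}} .
\end{equation}

Split $y=y^++y^-$ along the positive and negative eigenspaces of $\nabla^2f(0)$, and set
\begin{gather*}
Q_y^\pm=\pm\tfrac12\nabla^2f(0)(y^\pm,y^\pm),\qquad
Q_w=\frac{cp}2\Big(\|w\|^2-(p-1)\int w^2\Big),\\
Q_\va=\frac{\Delta f(0)}{2n}\,\ell,\qquad \ell=\int_{|\va z|<1}|\va z|^2\ud\mu,\qquad \delta=|y|^2+\ell+\|w\|^2 .
\end{gather*}
Then $Q_w\ge\kappa\|w\|^2$, because $\lambda_2>p-1$. The quantity $\ell$ is comparable to $\va^2$ if $n\ge3$, and to $\va^2|\log\va|$ if $n=2$.

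\begin{lemma}\label{expand}
As $\zeta\to0$,
\begin{gather*}
\Phi_f-c=Q_y^+-Q_y^-+Q_\va-Q_w+o(\delta),\\
y^-\!\cdot\partial_y\Phi_f=-2Q_y^-+o(\delta),\qquad
\va\,\partial_\va\Phi_f=2Q_\va+o(\delta),\qquad
\partial_w\Phi_f(w)=-2Q_w+o(\delta).
\end{gather*}
\end{lemma}

\begin{proof}
For $\va=0$ and $w=0$ this is Taylor's formula for $f$, so let $\va>0$. Put $\dot\rho_w=\frac{\ud}{\ud t}\big|_{t=1}\rho_{tw}$ and
\[
h_0=f(y+\va z)-f(y),\quad h_1=y^-\!\cdot\big(\nabla f(y+\va z)-\nabla f(y)\big),\quad h_2=\va z\cdot\nabla f(y+\va z).
\]
By \eqref{formula}, with all integrals taken against $\mu$,
\begin{align*}
\Phi_f&=f(y)\!\int\!\rho_w+\int\! h_0\rho_w, &
y^-\!\cdot\partial_y\Phi_f&=y^-\!\cdot\nabla f(y)\!\int\!\rho_w+\int\! h_1\rho_w,\\
\va\,\partial_\va\Phi_f&=\int\! h_2\rho_w, &
\partial_w\Phi_f(w)&=f(y)\!\int\!\dot\rho_w+\int\! h_0\dot\rho_w .
\end{align*}
The following three estimates prove the lemma.

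First, $\Phi_1$ is $C^2$ on $H$ and $\int w=0$. Hence
\[
c\int\rho_w=c-Q_w+o(\|w\|^2),\qquad c\int\dot\rho_w=-2Q_w+o(\|w\|^2).
\]

Second, $|h_i|\le C\min\{1,\,|y||\va z|+|\va z|^2\}$. Since $p'<2\le n$, we can choose $s\in(1,2)$ with $sp'<n$. Then $|z|^s\in L^{p'}(\mu)$, and
\[
\|h_i\|_{L^{p'}}\le C(|y|\va+\va^s)=o(\delta^{1/2}).
\]
Also $|\rho_w-1|+|\dot\rho_w|\le C(|w|+|w|^p+\|w\|^2)$. By the H\"older and Sobolev inequalities,
\[
\int|h_i|\big(|\rho_w-1|+|\dot\rho_w|\big)\le C\big(\|h_i\|_{L^{p'}}\|w\|+\|w\|^p\big)=o(\delta).
\]

Third, expand $h_i$ in powers of $\va z$ on $\{|\va z|<1\}$. The odd terms integrate to zero. The remainders, together with the integrals over $\{|\va z|\ge1\}$, are bounded by $C\int\min\{1,|\va z|^3\}\ud\mu$. This is $o(\va^2)$ if $n\ge3$ and $O(\va^2)$ if $n=2$, so it is $o(\ell)$. Therefore
\[
\int h_0=Q_\va+o(\ell),\qquad \int h_1=o(\ell),\qquad \int h_2=2Q_\va+o(\ell).\qedhere
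\]
\end{proof}

Write $\zeta=(\zeta^+,\zeta^-)$, where
\[
\begin{cases}
\zeta^+=y^+,\quad\ \zeta^-=(y^-,\va,w)&\text{if }\Delta f(q)<0,\\
\zeta^+=(y^+,\va),\quad\ \zeta^-=(y^-,w)&\text{if }\Delta f(q)>0 .
\end{cases}
\]
Let $V_q$ be the open set where $|y^+|,|y^-|,\va,\|w\|<r$, and let $D_q=V_q\cap\{\zeta^-=0\}$.

\begin{lemma}\label{box}
For small $r$ the following hold in $V_q$.

(a) $\Phi_f>c$ on $D_q\setminus\{q\}$, and $\Phi_f\le c-\kappa\delta$ on $\{\zeta^+=0\}$.

(b) For every $b\le c$, the maps $\zeta\mapsto(\zeta^+,t\zeta^-)$, $t\in[0,1]$, preserve $V_q\cap X_b$.
\end{lemma}

\begin{proof}
Collect the terms of Lemma \ref{expand} into $Q^\pm\ge0$, depending only on $\zeta^\pm$. By (ii), $Q^++Q^-\ge\kappa\delta$. We obtain
\[
\Phi_f-c=Q^+-Q^-+o(\delta),\qquad \frac{\ud}{\ud t}\Big|_{t=1}\Phi_f(\zeta^+,t\zeta^-)=-2Q^-+o(\delta).
\]
This gives (a). It also shows that the derivative is negative wherever $\Phi_f\le c$ and $\zeta\ne0$, since there $2Q^-\ge\kappa\delta-o(\delta)$. So if $\Phi_f(\zeta^+,t\zeta^-)\le b$ for some $t\in(0,1]$, then $\Phi_f(\zeta)\le b$. This proves (b) for $t>0$, and the case $t=0$ follows from (a).
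\end{proof}

\section{Existence of conformal metrics}\label{S6}

\begin{prop}\label{jump}
Let $M/\Lambda\le b<c$, and suppose that $f$ has no critical value in $(b,c)$.

(a) $\dim H_j(X_b,X_c)=\#(\K_j^-\cap K_c)$.

(b) The map $H_j(S_b,S_c)\to H_j(X_b,X_c)$ is onto. It is injective if $\K_j^+\cap K_c=\emptyset$.
\end{prop}

We first deduce the main results from this proposition.

\begin{proof}[Proof of Theorem \ref{main}]
List $M/\Lambda$, $c_*$ and the critical values of $f$ in increasing order as $c_0<\dots<c_d$. By (i), $c_0=M/\Lambda$ and $c_d=M$. So $X_{c_0}=X$ and $X_{c_d}=\emptyset$. By Proposition \ref{jump}(a) and the exact sequences of the triples in this filtration,
\[
\sum_j\gamma_js^j=\sum_j\dim H_j(X)\,s^j+(1+s)\sum_{j=0}^{n-1}k_js^j
\]
with integers $k_j\ge0$. By Lemma \ref{Y}, it remains to show that $H_j(Y)\to H_j(X)$ is onto whenever $j$ is not exceptional.

Fix such a $j$ and a class in $H_j(X)$. We claim that for every $c_l\le c_*$, the class is represented by $\alpha+\beta$, where $\alpha$ is a chain in $X_{c_l}$ and $\beta$ is a chain in $\Sn$. We also claim that $\beta=0$ if $f>c_l$ on $\K_j^-$. This is clear for $l=0$. Assume it for $b=c_l$, and let $c=c_{l+1}\le c_*$.

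Suppose that $\beta\ne0$. Then $f(q)\le b$ for some $q\in\K_j^-$. Since $j$ is not exceptional, $\K_{j-1}^+\cap K_c=\emptyset$. The cycle $\partial\alpha=-\partial\beta$ lies in $S_b$ and bounds in $X_b$. By the injectivity in Proposition \ref{jump}(b), it vanishes in $H_{j-1}(S_b,S_c)$. After transferring a chain in $S_b$ from $\alpha$ to $\beta$, we may therefore assume that $\partial\alpha$ lies in $S_c$. If $\beta=0$, this holds already.

Now $\alpha$ is a relative cycle of $(X_b,X_c)$. By the surjectivity in Proposition \ref{jump}(b), up to a boundary it is the sum of a chain in $X_c$ and a chain in $S_b$. By Proposition \ref{jump}(a), the latter is not needed if $\K_j^-\cap K_c=\emptyset$. This proves the claim for $c_{l+1}$.

For $c_l=c_*$, the representative lies in $X_{c_*}\cup\Sn\subset Y$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that there is no solution, and compare coefficients in \eqref{morse}. We put $k_n=0$, and $e_j=0$ if $j$ is not exceptional.

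In case (a), we obtain the system excluded by (iii). The three listed conditions each rule out \eqref{exc}; for the second, note that $c_*\le m$.

In case (b), the two numbers equal $k_1$ and $e_2+k_2$, which are nonnegative.

In case (c), only $j=2$ can be exceptional, so (iii) forces $e_2>0$. Taking $s=-1$ gives $\sum(-1)^j\gamma_j=1+e_2\ne1$. By \cite[Theorem 1.2]{JLX1} with flatness order $2$, whose existence part is proved in \cite{JLX2}, this index count and (ii) give a solution whenever $n-2\sigma<2<n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{jump}]
By Lemma \ref{deform}(b), $H_*(X_b,X_{b'})=H_*(S_b,S_{b'})=0$ for $b<b'<c$. So we may take $b$ as close to $c$ as we wish. Choose disjoint sets $V_q$, $q\in K_c$, as in Lemma \ref{box}, and put $V=\bigcup V_q$, $D=\bigcup D_q$. We show that inclusion induces an isomorphism
\begin{equation}\label{iso}
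H_*(D,D\setminus K_c)\to H_*(X_b,X_c).
\end{equation}

By Lemma \ref{deform}(a), $\Theta_t$ deforms any relative cycle into the union of the open sets $X_c$ and $V\cap X_b$. By excision, its class comes from $(V\cap X_b,V\cap X_c)$. By Lemma \ref{box}, it then comes from $(D,D\setminus K_c)$. Thus \eqref{iso} is onto.

Let $E=V\cap X_b\cap\{\zeta^+=0\}$. By Lemma \ref{box}(a), $E$ misses $X_c$, and $\delta\le(c-b)/\kappa$ on $E$. For $b$ close to $c$, the set $E$ therefore stays away from $\partial V$ and is closed in $X_b$. Excision and the projection $\zeta\mapsto(\zeta^+,0)$ give
\[
H_*(X_b,X_c)\to H_*(X_b,X_b\setminus E)\cong H_*\big(V\cap X_b,(V\cap X_b)\setminus E\big)\to H_*(D,D\setminus K_c).
\]
This is a left inverse of \eqref{iso}.

All the maps used preserve $\Sn$. So \eqref{iso} remains an isomorphism after every set is intersected with $\Sn$. If $q\in\K_j^-$, then $D_q\subset\Sn$ is a $j$-disc centered at $q$, and it contributes one generator in degree $j$ to both groups. If $q\in\K_j^+$, then $D_q$ is a half-disc with $q$ on its boundary, so it contributes nothing to $H_*(X_b,X_c)$. In that case $D_q\cap\Sn$ is a $j$-disc and contributes one generator to $H_j(S_b,S_c)$. Both assertions follow.
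\end{proof}

\section{A level set that is not contractible}\label{S7}

To remove the exceptional terms from \eqref{morse}, one would like to show that $X$ is acyclic. The sets below are the sub-level sets of the usual energy between the one-bubble and two-bubble ranges. The proposition shows that their contractibility cannot follow from (i) and (ii) alone. It does not contradict \cite{CH}, where nonexistence is also assumed.

\begin{prop}
For all $n\ge2$ and $\sigma\in(0,1)$ there is an $f$ satisfying (i) and (ii) such that $\{u\in\Sigma;\ \Phi_f(u)>c\}$ contains a noncontractible loop for every $c\in[M/\Lambda,m]$.
\end{prop}

\begin{proof}
Let $C_\pm$ be caps of radius $r$ about antipodal points $\pm e$. Let $g=\Lambda$ on $C_+\cup C_-$ and $g=1$ elsewhere. Put
\[
\nu_\pm(u)=\int_{C_\pm}u_+^p,\qquad W=\{u\in\Sigma;\ \nu_+(u)=\nu_-(u)=2^{-p}\}.
\]

\emph{Step 1. For small $r$, $\sup_W\Phi_g<1$.}

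Take $r_k\to0$ and $u_k$ in the corresponding sets $W$. We may assume that $u_k\rightharpoonup u$ and $|u_k-u|^p\rightharpoonup\nu$. Then $\nu(\{\pm e\})\ge2^{-p}$. Divide $\Sn$ along a $\nu$-null parallel into open caps $\Omega_\pm\ni\pm e$, and put $s_\pm=\nu(\Omega_\pm)^{2/p}\ge\frac14$.

Apply \eqref{loc} and the Sobolev inequality to $\varphi_\pm(u_k-u)$, where $\varphi_+^2+\varphi_-^2=1$. Letting $\varphi_\pm$ tend to the indicators of $\Omega_\pm$ gives $\|u\|^2+s_++s_-\le1$. By the Brezis--Lieb lemma and convexity,
\[
\limsup\int(u_k)_+^p\le\|u\|^p+s_+^{p/2}+s_-^{p/2}\le(\tfrac34)^{p/2}+(\tfrac14)^{p/2}.
\]
Hence $\limsup\Phi_g(u_k)\le\theta(\frac14)$, where $\theta(s)=(2\Lambda-1)s^{p/2}+(1-s)^{p/2}$. This function is strictly convex and $\theta(0)=\theta(\frac12)=1$, so $\theta(\frac14)<1$. We fix such an $r$, small enough that also $\int_{C_\pm}1<2^{-p}$.

\emph{Step 2. There is a loop in $\{\Phi_g>1\}$ that is not contractible in $\Sigma\setminus W$.}

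Let $U_\pm=U_{\pm(1-\va)e}$ and $I=\langle U_+,U_-\rangle=\int U_+^{p-1}U_-$. As $\va\to0$, we have $I\to0$ and $I\ge\kappa\va^{n-2\sigma}$. The integrals of $U_\pm^p$ and $U_\pm^{p-1}U_\mp$ outside $C_\pm$ are $O(\va^n)=o(I)$. Use $(a+b)^p\ge a^p+pa^{p-1}b$ on each cap. For $\alpha,\beta\ge0$ with $\alpha^2+\beta^2=1$, we get
\[
\Phi_g([\alpha U_++\beta U_-])\ge\Lambda\Big(\alpha^p+\beta^p+p\alpha\beta\big(\alpha^{p-2}+\beta^{p-2}-\alpha^p-\beta^p\big)I+o(I)\Big).
\]
Here $\Lambda(\alpha^p+\beta^p)\ge1$, with equality only at $\alpha=\beta$, where the coefficient of $I$ is positive. So $\Phi_g>1$ on this arc for small $\va$. Close it up by the arc $U_{te}$, $|t|\le1-\va$, on which also $\Phi_g>1$.

On each arc, $\nu_+-\nu_-$ vanishes only at the midpoint, and it changes sign there. At the first midpoint, $\nu_\pm=2^{-p/2}+o(1)>2^{-p}$. At the second, $\nu_\pm<2^{-p}$. So $(\nu_+,\nu_-)$ winds once around $(2^{-p},2^{-p})$ along the loop.

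\emph{Step 3. Choice of $f$.}

Approximate $g$ in $L^1$ by a Morse function $f\le g$ satisfying (ii), with $m$ close to $1$ and $M$ slightly less than $\Lambda m$. For a close enough approximation, $\Phi_f>m$ on the loop and $M/\Lambda>\sup_W\Phi_g$. For each $c\in[M/\Lambda,m]$, the set $\{u\in\Sigma;\ \Phi_f(u)>c\}$ then contains the loop and misses $W$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BC} A. Bahri and J.-M. Coron, The scalar-curvature problem on the standard three-dimensional sphere. \textit{J. Funct. Anal.} \textbf{95} (1991), 106--172.

\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality. \textit{Ann. of Math.} \textbf{138} (1993), 213--242.

\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals. \textit{Proc. Amer. Math. Soc.} \textbf{88} (1983), 486--490.

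\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation. \textit{Comm. Pure Appl. Math.} \textbf{59} (2006), 330--343.

\bibitem{CH} X. Chen and P. T. Ho, A fractional conformal curvature flow on the unit sphere. arXiv preprint, June 2019.

\bibitem{CX} X. Chen and X. Xu, The scalar curvature flow on $\Sn$---perturbation theorem revisited. \textit{Invent. Math.} \textbf{187} (2012), 395--506; erratum, 507--509.

\bibitem{He} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes. \textit{C. R. Acad. Sci. Paris S\'er. A} \textbf{270} (1970), 1645--1648.

\bibitem{JLX1} T. Jin, Y. Y. Li and J. Xiong, On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions. \textit{J. Eur. Math. Soc.} \textbf{16} (2014), 1111--1171.

\bibitem{JLX2} T. Jin, Y. Y. Li and J. Xiong, On a fractional Nirenberg problem, part II: existence of solutions. \textit{Int. Math. Res. Not.} (2015), 1555--1589.

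\bibitem{JNRS} M. Journ\'ee, Y. Nesterov, P. Richt\'arik and R. Sepulchre, Generalized power method for sparse principal component analysis. arXiv:0811.4724.

\bibitem{Li} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres. \textit{J. Eur. Math. Soc.} \textbf{6} (2004), 153--180.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1. \textit{Rev. Mat. Iberoamericana} \textbf{1} (1985), 145--201.

\bibitem{MM} A. Malchiodi and M. Mayer, Prescribing Morse scalar curvatures: pinching and Morse theory. arXiv:1909.03190.

\bibitem{MS} A. Malchiodi and M. Struwe, $Q$-curvature flow on $\mathbb S^4$. \textit{J. Differential Geom.} \textbf{73} (2006), 1--44.

\bibitem{PS} P. Pavlov and S. Samko, A description of spaces $L^\alpha_p(S_{n-1})$ in terms of spherical hypersingular integrals. \textit{Soviet Math. Dokl.} \textbf{29} (1984), 549--553.

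\bibitem{TZ} Z. Tang and N. Zhou, New existence results for prescribed fractional $Q$-curvatures problem on $\Sn$ under pinching conditions. arXiv:2203.12150.

\end{thebibliography}
\end{document}
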